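\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cm}{\mathcal{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\Gbar}{\overline{\Gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ham}{Ham}

\title[Universal Holomorphic Approximation]{Universal Holomorphic Approximation of Symplectic Diffeomorphisms for Calogero--Moser Spaces}
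\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a symplectic diffeomorphism of the real Calogero--Moser space $\mathcal{C}_n^{\mathbb{R}}$ be given for every $n$. We prove that all of them can be approximated in the fine Whitney $C^\infty$-topology, with jet interpolation, by a single automorphism $(X,Y)\mapsto(P(X,Y),Q(X,Y))$. Here $P$ and $Q$ are entire series in two noncommuting variables and do not depend on $n$. The diffeomorphisms may also vary smoothly with a coupling constant $\kappa\ge\delta_n$, in which case the statement holds if and only if $n^2\delta_n\to\infty$. The main tool is a density property for shears which separates the numbers of particles and comes with norm estimates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about approximating symplectic diffeomorphisms of the real Calogero--Moser spaces by a holomorphic automorphism whose formula depends neither on the number of particles nor on the strength of their interaction.

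Let $\kappa\in\RR\setminus\{0\}$ be the coupling constant. Put $c=i\sqrt{\kappa}$ if $\kappa>0$ and $c=-\sqrt{-\kappa}$ if $\kappa<0$, so that $\kappa=-c^2$. Consider quadruples $(X,Y,v,w)$ consisting of two complex $n\times n$ matrices, a column and a row. An element $g\in\mathrm{GL}_n(\CC)$ sends such a quadruple to $(gXg^{-1},gYg^{-1},gv,wg^{-1})$.

\begin{definition}
The \emph{Calogero--Moser space} of $n$ particles with coupling $\kappa$ is
\[
\cm_{n,\kappa}=\{(X,Y,v,w):[X,Y]+vw=cI_n\}/\mathrm{GL}_n(\CC),
\]
with the symplectic form $\omega$ induced by $\tr(dX\wedge dY+dv\wedge dw)$.
\end{definition}

Wilson \cite[\S1]{Wil} showed that the action is free and that the quotient is a smooth irreducible affine variety of dimension $2n$. It has an antiholomorphic involution $\tau$ with $\tau^*\omega=\overline\omega$, given by
\[
\tau(X,Y,v,w)=
\begin{cases}
(X^*,Y^*,iw^*,iv^*),&\kappa>0,\\
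(\overline X,\overline Y,\overline v,\overline w),&\kappa<0.
\end{cases}
\]
The fixed-point set $\cm^\tau_{n,\kappa}$ is a real symplectic manifold. For $\kappa>0$ one of its components is the \emph{real Calogero--Moser space} $\cm^\RR_{n,\kappa}$ of Kazhdan, Kostant and Sternberg \cite{KKS}, which consists of the classes of the quadruples with $X,Y$ Hermitian and $w=iv^*$. We omit $\kappa$ from the notation when $\kappa=1$.

Huang \cite[Theorems 1.4 and 6.1]{Hua} proved an analogue of Carleman's theorem \cite{Car} for these spaces. For fixed $n$ and $k$, a symplectic diffeomorphism of $\cm_n^\RR$ which is smoothly isotopic to the identity can be approximated in the fine $C^k$-topology by holomorphic symplectic automorphisms of $\cm_n$ preserving $\cm_n^\RR$.

\smallskip

Our automorphisms are of a much more special kind. For a series $F=\sum F_WW$ with real coefficients, where $W$ runs through the words in two noncommuting letters $x,y$, put
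\[
\|F\|_R=\sum|F_W|R^{\deg W},\qquad R>0.
\]
The series is \emph{entire} if all these norms are finite, cf.\ Taylor \cite{Tay}. Pairs $\gamma=(P,Q)$ are composed by substitution, and $\|\gamma\|_R=\max\{\|P\|_R,\|Q\|_R\}$.

\begin{definition}
Let $\Gamma$ be the group generated by the \emph{shears}
\[
(x,\,y+f(x)),\qquad(x+f(y),\,y),\qquad f\in\RR[t].
\]
We write $\Gbar$ for the set of limits of sequences $\gamma_j\in\Gamma$ such that $\gamma_j$ and $\gamma_j^{-1}$ both converge in every norm $\|\cdot\|_R$.
\end{definition}

An element $\Phi=(P,Q)$ of $\Gbar$ is a pair of entire series with $[P,Q]=[x,y]$. It acts on every $\cm_{n,\kappa}$ by
\[
(X,Y,v,w)\mapsto(P(X,Y),Q(X,Y),v,w).
\]
This is a holomorphic symplectic automorphism which commutes with $\tau$ and, for $\kappa>0$, maps $\cm^\RR_{n,\kappa}$ onto itself. The simplest form of our result is the following; the seminorms are explained in Section~\ref{sec:prelim}.

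\begin{theorem}\label{thm:simple}
For every $n\in\NN$ let $\varphi_n$ be a symplectic diffeomorphism of $\cm_n^\RR$, let $k_n\in\NN_0$, and let $\epsilon_n$ be a positive continuous function on $\cm_n^\RR$. Then there is one $\Phi\in\Gbar$ such that
\[
\|\Phi-\varphi_n\|_{C^{k_n}(z)}<\epsilon_n(z)\qquad\text{for all }n\in\NN\text{ and all }z\in\cm_n^\RR.
\]
\end{theorem}

No relation between the $\varphi_n$ is required. We can also let the coupling vary. A single particle does not feel it, so for positive numbers $\delta=(\delta_n)_{n\ge2}$ we consider the families
\[
M^\RR_\delta=\RR^2\sqcup\bigsqcup_{n\ge2}\ \bigcup_{\kappa\ge\delta_n}\cm^\RR_{n,\kappa},
\qquad
M^\tau_\delta=\RR^2\sqcup\bigsqcup_{n\ge2}\ \bigcup_{|\kappa|\ge\delta_n}\cm^\tau_{n,\kappa}.
\]
They are fibered by the symplectic manifolds with fixed $(n,\kappa)$. Their diffeomorphisms are always assumed to preserve each fiber, and the words symplectic and Hamiltonian are meant fiberwise.

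\begin{definition}\label{def:universal}
Let $M$ be one of these families. A diffeomorphism $\varphi$ of $M$ admits \emph{universal Carleman approximation} if the following holds. For every positive continuous function $\epsilon$ on $M$, every locally bounded function $k\colon M\to\NN_0$ and every closed discrete set $A\subset M$ there is $\Phi\in\Gbar$ such that
\[
\|\Phi-\varphi\|_{C^{k(z)}(z)}<\epsilon(z)\qquad\text{for all }z\in M,
\]
and $\Phi$ has the same $k(z)$-jet as $\varphi$ at each $z\in A$.
\end{definition}

Our main theorem gives the exact range of couplings for which this is possible.

\begin{theorem}\label{thm:main}
Every symplectic diffeomorphism of $M^\RR_\delta$ admits universal Carleman approximation if and only if $n^2\delta_n\to\infty$.
\end{theorem}

The method also applies to the whole fixed-point sets, for both signs of $\kappa$ at once. The case $\kappa=-1$ is the real form considered in \cite[Theorem A.3]{Hua}.

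\begin{theorem}\label{thm:full}
If $n\delta_n\to\infty$, then every Hamiltonian diffeomorphism of $M^\tau_\delta$ admits universal Carleman approximation.
\end{theorem}

Here Hamiltonian cannot be replaced by symplectic, and $n^2\delta_n\to\infty$ is again necessary. We do not know the exact condition on $\delta$ in Theorem~\ref{thm:full}.

\smallskip

Approximation by automorphisms usually rests on a density property in the sense of Varolin \cite{Var}. For $\cm_n$, Andrist and Huang \cite{AH1} proved that the Hamiltonian Lie algebra is generated by $\tr Y$, $\tr Y^2$, $\tr X^3$ and $(\tr X)^2$, and the automorphisms in \cite{Hua} are built from these four flows. The last one is not a shear. We show that it can be omitted, and that the Lie algebra of the shears acts independently on the spaces with different $n$ (Theorem~\ref{thm:density}).

Carleman approximation by automorphisms of $\CC^n$ on $\RR^s$, $s<n$, is due to Kutzschebauch and Wold \cite{KW}. Deng and Wold \cite{DW} proved a Hamiltonian version for coadjoint orbits. After \cite{Hua}, the traceless Calogero--Moser spaces were treated in \cite{AH2} and cotangent bundles by Huang and Kutzschebauch \cite{HK}. The most general result known to us is that of Deng, Huang, Kutzschebauch and Wold \cite[Theorem 3.9]{DHKW}. It gives fine $C^k$-approximation of Hamiltonian diffeomorphisms for any Stein complexification with a real Hamiltonian density property. These theorems concern one manifold and one order $k$ at a time. Applied to the spaces $\cm_{n,\kappa}$, they produce unrelated automorphisms.

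The simultaneous action of shears on all $\cm_n$ has been studied for finite sets of points. Berest and Wilson \cite{BW} showed that the group of complex shears is transitive on each $\cm_n$. Kuyumzhiyan \cite{Kuy} proved that it is collectively infinitely transitive, as conjectured by Berest, Eshmatov and Eshmatov \cite{BEE}. Theorem~\ref{thm:simple} is a real counterpart in which finite sets are replaced by the whole spaces. For approximation by shears on compact subsets of $\RR^{2n}$, see Berger and Turaev \cite{BT}.

Our final induction follows the scheme of \cite{KW,DW,Hua,DHKW}, and the isotopy assumption is removed by a standard rescaling. The new ingredients are the density theorem and a Mergelyan theorem (Proposition~\ref{prop:mergelyan}) whose approximants have small coefficients as noncommutative polynomials. The latter controls matrices of all sizes at once.

\bigskip

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:real} describes the real spaces. The density property is proved in Section~\ref{sec:density}. Section~\ref{sec:local} contains the approximation on compact sets, and Section~\ref{sec:global} passes to the fine topology. The Appendix proves the necessity statements.

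\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonian diffeomorphisms}
Throughout, $M$ is $M^\RR_\delta$ or $M^\tau_\delta$, and $M_n$ is its part with $n$ particles. On $M_1=\RR^2$ we put $\kappa=1$. Multiplying a quadruple by $|\kappa|^{1/4}$ maps $\cm_{n,\pm1}$ onto $\cm_{n,\kappa}$ and commutes with $\tau$. This defines the smooth structure of $M$. For $n\ge2$, each component of $M_n$ is the product of a connected manifold and a closed half-line. Locally on $M$ one can choose representatives $(X,Y,v,w)$ smoothly.

Convergence of functions and maps on $M$ or $[0,1]\times M$ means uniform convergence of all derivatives on compact sets. Note that a compact set meets only finitely many $M_n$.

A \emph{Hamiltonian isotopy} $\psi_t$, $t\in[0,1]$, is a smooth path of diffeomorphisms with $\psi_0=\id$, generated on each fiber by a function $h_t(z)$ which is smooth on $[0,1]\times M$. Its endpoint is a \emph{Hamiltonian diffeomorphism}. If $\psi_t,\psi'_t$ are generated by $h_t,h'_t$, then $\psi_t\circ\psi'_t$ is generated by $h_t+h'_t\circ\psi_t^{-1}$, and $\psi_t^{-1}$ by $-h_t\circ\psi_t$.

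\subsection{Pointwise seminorms}
Embed each $M_n$ in a Euclidean space. Choose norms on the $k$-jets of vector-valued functions which are continuous in the base point and increase with $k$. Then $\|f\|_{C^k(z)}$ denotes the norm of the $k$-jet of $f$ at $z$. Our theorems do not depend on these choices.

Let $A$ be a closed discrete set with an order $k(z)$ attached to each point. For diffeomorphisms of $M$ we write $f_j\Rightarrow f$ \emph{along} $A$ if $f_j\to f$, all $f_j$ agree with $f$ outside one compact set, and all $f_j$ have the same $k(z)$-jet as $f$ at each $z\in A$. This relation is preserved by inversion and by composition with fixed diffeomorphisms, if $A$ is transported accordingly.

\subsection{Entire series}
The norms $\|\cdot\|_r$ are submultiplicative. Hence
\begin{equation}\label{eq:subst}
\|F\circ\gamma\|_r\le\|F\|_{\|\gamma\|_r},
\end{equation}
and for a fixed polynomial $F$ the map $\gamma\mapsto F\circ\gamma$ is continuous in each norm. For matrices of any size we have, in the operator norm,
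\begin{equation}\label{eq:eval}
\|F(X,Y)\|\le\|F\|_R\qquad\text{if }\|X\|,\|Y\|\le R.
\end{equation}
Shears preserve $[X,Y]$, the form $\tr(dX\wedge dY)$ and the set of Hermitian pairs, and they commute with $\tau$. By \eqref{eq:eval}, convergence in all norms implies locally uniform convergence on pairs of matrices. This justifies the description of the action of $\Gbar$ in the introduction. By the Cauchy estimates it also implies convergence on $M$.

We say that $\gamma_j\in\Gamma$ \emph{tends to $\id$ below $R$} if $\|\gamma_j^{\pm1}-\id\|_r\to0$ for every $r<R$. By \eqref{eq:subst}, such sequences can be multiplied.

\subsection{Cyclic words and vector fields}
We use the necklace Lie algebra of \cite{Kon,Gin,BL}. It is the real vector space whose basis consists of the words in $x,y$ up to rotation, normed by $\|\cdot\|_R$ as before. Inequality \eqref{eq:subst} holds for its elements too. For a cyclic word $\ell$, the polynomial $\partial_x\ell$ is the sum of the words obtained by deleting one letter $x$ and reading on from that place; $\partial_y\ell$ is defined likewise. Put
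\[
V_\ell=(\partial_y\ell,-\partial_x\ell),\qquad
\{\ell,\ell'\}=\partial_x\ell\,\partial_y\ell'-\partial_y\ell\,\partial_x\ell',\qquad
\hat\ell=\tr\ell(X,Y).
\]
Then $V_\ell$ gives the Hamiltonian vector field of $\hat\ell$ on pairs of matrices, and $\ell\mapsto\hat\ell$ takes the bracket to the Poisson bracket on each $\cm_{n,\kappa}$. Counting terms gives
\begin{equation}\label{eq:degree}
\|\{\ell,\ell'\}\|_1\le\deg\ell\,\deg\ell'\,\|\ell\|_1\|\ell'\|_1
\end{equation}
and, for $r<R$ and a constant $C=C(r,R)$,
\begin{equation}\label{eq:cauchy}
\|V_\ell\|_r\le C\|\ell\|_R,\qquad\|\{\ell,\ell'\}\|_r\le C\|\ell\|_R\|\ell'\|_R.
\end{equation}

\begin{definition}
The elements $x^a\circ\gamma$ with $a\ge0$ and $\gamma\in\Gamma$ are called \emph{elementary}. Their real linear span in the necklace Lie algebra is denoted by $\fL$.
\end{definition}

The space $\fL$ is $\Gamma$-invariant. Since $\mathrm{SL}_2(\RR)\subset\Gamma$, it contains all $(\alpha x+\beta y)^a$ with $\alpha,\beta\in\RR$. The functions $\tr X^a$ are real on $M$, and so are all $\hat\ell$ with $\ell\in\fL$.

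\begin{lemma}\label{lem:flows}
For each elementary $e$ there is a one-parameter group $\phi_e^t=\id+tV_e+O(t^2)$ in $\Gamma$, polynomial in $t$, which acts as the Hamiltonian flow of $\hat e$. Moreover, $\fL$ is a Lie algebra.
\end{lemma}

\begin{proof}
For $e=x^a\circ\gamma$ take $\phi^t_e=\gamma^{-1}\circ(x,y-tax^{a-1})\circ\gamma$. Since $\gamma$ is symplectic, this is the flow of $\hat e$ on pairs of matrices of every size. No nonzero noncommutative polynomial vanishes on all such pairs, so the linear term is $V_e$. For $\ell\in\fL$ the polynomial $t\mapsto\ell\circ\phi_e^t$ takes values in $\fL$. Hence its linear coefficient $\{\ell,e\}$ lies in $\fL$.
\end{proof}

\section{The real Calogero--Moser spaces}\label{sec:real}

On the dense open subset of $\cm_{n,\kappa}$ where $X$ has simple spectrum, every point has a representative
\begin{equation}\label{eq:chart}
X=\mathrm{diag}(x_1,\dots,x_n),\qquad Y_{jj}=y_j,\qquad Y_{jl}=\frac{-c}{x_j-x_l}\quad(j\ne l),
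\end{equation}
with $v=(1,\dots,1)^T$ and $w=c(1,\dots,1)$. The pairs $(x_j,y_j)$ are unique up to order \cite[\S1]{Wil}. In these coordinates $\tau$ is complex conjugation, and
\begin{equation}\label{eq:energy}
\omega=\sum_jdx_j\wedge dy_j,\qquad\tr Y^2=\sum_jy_j^2+\sum_{j\ne l}\frac{\kappa}{(x_j-x_l)^2}.
\end{equation}

\begin{lemma}\label{lem:real}
For $\kappa>0$ the space $\cm^\RR_{n,\kappa}$ consists of the points \eqref{eq:chart} with all $x_j,y_j$ real. It is a connected component of $\cm^\tau_{n,\kappa}$. Every symplectic diffeomorphism of $M^\RR_\delta$ is Hamiltonian.
\end{lemma}

\begin{proof}
The first statement goes back to \cite{KKS}. If $X$ is real diagonal and $w=iv^*$, then the defining equation gives $|v_j|^2=\sqrt\kappa$ and $(x_j-x_l)Y_{jl}=-iv_j\overline v_l\ne0$ for $j\ne l$. So the spectrum is simple. Conversely, real coordinates give Hermitian matrices in \eqref{eq:chart}, and the action of a scalar achieves $w=iv^*$.

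Thus $\cm^\RR_{n,\kappa}$ is the cotangent bundle of the chamber $x_1<\dots<x_n$. It is open in $\cm^\tau_{n,\kappa}$, because simple real roots of a real polynomial stay real under small real perturbations. It is closed, because $\tr X^2+\tr Y^2$ is proper on it by \eqref{eq:energy}.

A diffeomorphism of the chamber onto $\RR^n$ identifies all fibers of $M_n$ with the standard $\RR^{2n}$. Write a smooth family of symplectic diffeomorphisms as $\varphi_\kappa(0)+L_\kappa\circ f_\kappa$, where $L_\kappa$ is linear and $f_\kappa$ has the $1$-jet of the identity at $0$. The symplectic group is connected and the parameter interval is contractible, so there is a smooth family of symplectic matrices $L_{\kappa,t}$ joining the identity to $L_\kappa$. Then
\[
z\mapsto t\varphi_\kappa(0)+L_{\kappa,t}\bigl(t^{-1}f_\kappa(tz)\bigr)
\]
extends smoothly to $t=0$ and is a symplectic isotopy from $\id$ to $\varphi_\kappa$. It is Hamiltonian by the Poincar\'e lemma.
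\end{proof}

\begin{remark}
For $n\ge2$ the fixed-point set $\cm_n^\tau$ is larger than $\cm_n^\RR$, contrary to \cite[Theorem 1.2]{Hua}. It contains, for example, the points \eqref{eq:chart} with $x_1=i$, $x_2=-i$, real $x_3,\dots,x_n$ and all $y_j=0$. The approximation theorem there is not affected, since a Hamiltonian extends by zero to the other components.
\end{remark}

Let $\mathcal P_n\subset C^\infty(M_n)$ be the real algebra generated by $\kappa$ and the functions $\tr(\alpha X+\beta Y)^a$ with $\alpha,\beta\in\RR$ and $a\ge0$. The first part of the next lemma is a variant of a fact from \cite[\S11]{EG}.

\begin{lemma}\label{lem:generators}
The functions $\tr(\alpha X+\beta Y)^a$ generate $\CC[\cm_{n,\kappa}]$. Finitely many of them, together with $\kappa$, embed $M_n$ properly in a Euclidean space. In particular, $\mathcal P_n$ is dense in $C^\infty(M_n)$.
\end{lemma}

\begin{proof}
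By classical invariant theory, $\CC[\cm_{n,\kappa}]$ is generated by the functions $\tr W$ and $wWv$, where $W$ is a word in $X,Y$. Since $[X,Y]=cI_n-vw$, exchanging two adjacent letters changes these functions by polynomials in those of shorter words. By induction on the length we may therefore replace $W$ by its symmetrization, which is a linear combination of powers $L^a$ with $L=\alpha X+\beta Y$. Finally $wL^av=c\tr L^a$, because $\tr(L^a[X,Y])=0$.

So finitely many of these functions give closed embeddings of $\cm_{n,1}$ and $\cm_{n,-1}$. They are real on $M_n$ and homogeneous under scaling, which proves the second claim. The third follows from the Weierstrass theorem.
\end{proof}

\section{Density property for shears}\label{sec:density}

Write $p_a=\tr X^a$, so that $p_0=n$. We first find elements of $\fL$ whose traces contain products of the $p_a$.

\begin{lemma}\label{lem:T}
For $a,b\ge0$ the element $T_{a,b}=-x^a[x,y]x^b[x,y]$ lies in $\fL$. On every $\cm_{n,\kappa}$,
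\begin{equation}\label{eq:T}
\hat T_{a,b}=\kappa(p_ap_b-p_{a+b}),\qquad\text{in particular}\qquad\hat T_{a,0}=\kappa(n-1)p_a.
\end{equation}
\end{lemma}

\begin{proof}
The brackets of $x^{a+1}$ with $y^2$ and $y^3$ show that $x^ay$ and $x^ay^2$ lie in $\fL$. For $d=a+b$ we have
\[
\{x^ay^2,x^{b+1}y\}=a\,x^dy^2-2\sum_{j=0}^bx^jyx^{d-j}y.
\]
Fix $d$ and let $b$ run from $0$ to $d$. It follows that $\fL$ contains every cyclic word with exactly two letters $y$, and hence $T_{a,b}$. In the chart \eqref{eq:chart}, the matrix $[X,Y]$ has diagonal entries $0$ and all other entries $-c$. Thus $\hat T_{a,b}=\kappa\sum_{j\ne l}x_j^ax_l^b$.
\end{proof}

Define $\ell*\ell'=\frac12\{\ell,\{\ell',y^2\}\}$ on $\fL$, and likewise $F*G=\frac12\{F,\{G,\tr Y^2\}\}$ for functions. If $F,G$ are polynomials in $\kappa$ and the $p_a$, then \eqref{eq:energy} gives
\begin{equation}\label{eq:star}
F*G=\sum_j\frac{\partial F}{\partial x_j}\frac{\partial G}{\partial x_j}.
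\end{equation}
In particular $F*p_2=2d\,F$ if $F$ is homogeneous of degree $d$ in the $x_j$.

\begin{lemma}\label{lem:products}
Fix $n\ge2$ and $r\ge1$. Let $a_1,\dots,a_r\ge0$ have sum $d$, and suppose that $r\le2$ or $d\ge3$. Then there is $\ell\in\fL$, homogeneous of degree $d+4(r-1)$, such that
\[
\hat\ell=\kappa^{r-1}p_{a_1}\cdots p_{a_r}\ \text{ on all }\cm_{n,\kappa},\qquad\|\ell\|_1\le C(1+d)^C.
\]
The constant $C$ depends only on $n$ and $r$.
\end{lemma}

\begin{proof}
For $r=1$ take $x^{a_1}$. For $r=2$ use $B_{a,b}=T_{a,b}+T_{a+b,0}/(n-1)$, whose trace is $\kappa p_ap_b$.

Let $r\ge3$. Order the exponents so that $a=a_r$ is the smallest. Then $d-a>0$, and the induction hypothesis applies to $a_1,\dots,a_{r-1}$. It gives an element $\ell'$; put $F=\hat\ell'$. By \eqref{eq:star},
\begin{align*}
F*(\kappa p_ap_2)&=2(d-a)\,\kappa p_aF+\kappa p_2\,(F*p_a),\\
(F*p_a)*(\kappa p_2^2)&=4(d-2)\,\kappa p_2\,(F*p_a).
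\end{align*}
Therefore
\[
\ell=\frac1{2(d-a)}\left(\ell'*B_{a,2}-\frac{(\ell'*x^a)*B_{2,2}}{4(d-2)}\right)
\]
has trace $\kappa p_aF$. It has the required degree, and the estimate follows from \eqref{eq:degree}.
\end{proof}

\begin{proposition}\label{prop:potential}
Let $n\ge2$ and $0<R<R'$. For every real symmetric polynomial $f(x_1,\dots,x_n)$ without terms of degree at most $2$ there is $\ell\in\fL$ with
\[
\hat\ell=\kappa^{n-1}f\ \text{ on }M_n,\qquad\|\ell\|_R\le C\max_{|x_1|,\dots,|x_n|\le R'}|f|.
\]
Here $f$ is evaluated at the eigenvalues of $X$, the maximum is taken over the complex polydisc, and $C=C(n,R,R')$.
\end{proposition}

\begin{proof}
Write $f=\sum_\nu f_\nu s_\nu$, where $f_\nu$ is the coefficient of the monomial $x^\nu$ and $s_\nu$ is the average of $x^\nu$ over all permutations. Inclusion--exclusion over the partitions of $\{1,\dots,n\}$ expresses $s_\nu$ as a linear combination of products of at most $n$ power sums of total degree $|\nu|$. The number of terms and the coefficients depend only on $n$. After inserting factors $p_0/n=1$, each product has exactly $n$ factors. Lemma~\ref{lem:products} now gives $\ell$ with
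\[
\|\ell\|_R\le C\sum_\nu|f_\nu|(1+|\nu|)^CR^{|\nu|+4(n-1)},
\]
and the Cauchy estimates for $f_\nu$ finish the proof.
\end{proof}

The following is the density property that we need.

\begin{theorem}\label{thm:density}
Let $2\le n\le N$ and $F\in\mathcal P_n$. For every sufficiently large integer $s$ there is $\ell\in\fL$ such that $\hat\ell=\kappa^sF$ on $M_n$ and $\hat\ell=0$ on $M_m$ for all $m\le N$, $m\ne n$.
\end{theorem}

\begin{proof}
Let $\fB'$ be the space of all $F\in C^\infty(M_n)$ for which the conclusion holds. Define $\fB$ in the same way, but without the conditions on the other $M_m$. Then $\fB$ is a Lie algebra and $\fB'$ is an ideal in it. Both are invariant under $\Gamma$ and under multiplication by $\kappa$.

Let $X_0,Y_0$ be the traceless parts of $X,Y$, and put $\xi=\tr X/\sqrt n$ and $\eta=\tr Y/\sqrt n$. Then $\{\xi,\eta\}=1$, and functions $u,u'$ of $(X_0,Y_0)$ Poisson commute with $\xi$ and $\eta$. (This splitting is also used in \cite{AH2}.) Consequently
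\begin{equation}\label{eq:product}
\{\xi^2u,\eta u'\}-\{\xi u,\xi\eta u'\}=\xi uu'.
\end{equation}

\textbf{Step 1}: We show that $\mathcal P_n\subset\fB$. By \eqref{eq:T} and \eqref{eq:star}, the operation $*\,\hat T_{2,0}$ multiplies a homogeneous symmetric polynomial of degree $d$ in the $x_j$ by $2d(n-1)\kappa$. Together with Lemma~\ref{lem:products}, this shows that $\fB$ contains all nonconstant monomials in $p_1,p_2,\dots$ By invariance the same holds for the power sums of any $\alpha X+\beta Y$. Also $1=\{\xi,\eta\}\in\fB$. Powers of linear forms span $\RR[\xi,\eta]$, so $\RR[\xi,\eta]\subset\fB$.

Let $\mathcal U$ be the space of functions $u$ of $(X_0,Y_0)$ with $\RR[\xi,\eta]u\subset\fB$. For $u\in\mathcal U$ it is enough that $\lambda u\in\fB$ for one nonzero linear form $\lambda$ in $\xi,\eta$. Indeed, $\{\lambda u,f\}=\{\lambda,f\}u$ for $f\in\RR[\xi,\eta]$, and every polynomial has the form $\{\lambda,f\}$. Taking $\lambda=\alpha\xi+\beta\eta$, we find $\tr(\alpha X_0+\beta Y_0)^a\in\mathcal U$. By \eqref{eq:product}, $\mathcal U$ is closed under multiplication. These traces generate $\mathcal P_n$ together with $\xi,\eta,\kappa$, so $\mathcal P_n\subset\fB$.

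\textbf{Step 2}: We show that $\tr X_0^2\in\fB'$. On $\cm_{m,\kappa}$, for any $m$, let
\[
D=mp_2-p_1^2=\sum_{j<l}(x_j-x_l)^2.
\]
By \eqref{eq:T} the trace of $T_{2,0}-T_{1,1}$ is $\kappa D$. Since $D*p_1=0$ and $D*p_2=4D$, we have for every integer $m'$
\[
D*\bigl(\hat T_{2,0}+(m'-1)\hat T_{1,1}\bigr)=4\kappa(m-m')D,\qquad D*\hat T_{1,1}=-4\kappa D.
\]
Starting from $\kappa D$, apply the first operation once for each $m'\in\{1,\dots,N\}\setminus\{n\}$, and the second any number of times. For every $s\ge N$ we obtain an element of $\fL$ whose trace on each $\cm_{m,\kappa}$ is $\kappa^sD\prod_{m'}(m-m')$. As $D=n\tr X_0^2$ on $M_n$, the claim follows.

\textbf{Step 3}: Put $u=\tr X_0^2$ and $u'=\tr Y_0^2$. The ideal $\fB'$ contains $\tr X_0Y_0=\frac14\{u,u'\}$. The operator $\{\,\cdot\,,\tr X_0Y_0\}$ annihilates $\xi,\eta$ and multiplies a function of bidegree $(a,b)$ in $(X_0,Y_0)$ by $a-b$. Hence $\fB'$ contains the elements $\xi u$, $\xi^2u$, $\xi\tr X_0^3$ and $\xi\tr X_0^3Y_0$ of $\mathcal P_n$. It then contains $\xi uu'$, by \eqref{eq:product}, as well as
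\begin{align*}
\tfrac19\{\xi\tr X_0^3,\tr Y_0^3\}&=\xi\bigl(\tr X_0^2Y_0^2-uu'/n\bigr),\\
\tfrac12\{\xi\tr X_0^3Y_0,u'\}&=\xi\bigl(2\tr X_0^2Y_0^2+\tr X_0Y_0X_0Y_0\bigr).
\end{align*}
A linear combination of these three functions is
\[
2\xi\bigl(\tr X_0^2Y_0^2-\tr X_0Y_0X_0Y_0\bigr)=-\xi\tr[X,Y]^2=\kappa n(n-1)\xi.
\]
So $\kappa\xi\in\fB'$, which by the definition of $\fB'$ means that $\xi\in\fB'$. Finally, $\{\xi,\cdot\,\}=\partial/\partial\eta$ maps $\mathcal P_n$ onto itself. Thus $\mathcal P_n\subset\fB'$.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $2\le n\le N$. The functions $\hat\ell$, $\ell\in\fL$, which vanish on $M_m$ for all $m\le N$, $m\ne n$, restrict to a dense subspace of $C^\infty(M_n)$. Moreover, $\{\hat\ell:\ell\in\fL\}$ is dense in $C^\infty(M)$.
\end{corollary}

\begin{proof}
For $F\in\mathcal P_n$ and large $s$, the subspace contains $\kappa^sq(\kappa)F$ for every polynomial $q$. Let $q$ tend to $\kappa^{-s}$ on $\{|\kappa|\ge\delta_n\}$ and use Lemma~\ref{lem:generators}. This proves the first claim. Letting $N\to\infty$, we see that the closure of $\{\hat\ell\}$ contains all functions supported in one $M_n$ with $n\ge2$, and hence all functions vanishing on $M_1$. On $M_1$ the functions $\hat\ell$ include all polynomials.
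\end{proof}

\begin{remark}
The Lie algebra generated by $y,y^2,x^3$ contains $x^2$, $x$, $1$ and $x^2y$, hence all $x^a$, and then all $y^a$. Substitution by a shear is the exponential of a locally nilpotent bracket with a combination of these. So this Lie algebra is $\Gamma$-invariant and equals $\fL$. Since $\cm_n^\RR$ is a set of uniqueness in $\cm_n$, Theorem~\ref{thm:density} shows that $\tr Y$, $\tr Y^2$ and $\tr X^3$ generate the complex Lie algebra $\CC[\cm_n]$. The fourth generator in \cite{AH1} is therefore redundant.
\end{remark}

\section{Local approximation}\label{sec:local}

In this section and the next we assume that
\begin{equation}\label{eq:standing}
M=M^\RR_\delta\ \text{ with }n^2\delta_n\to\infty,\qquad\text{or}\qquad M=M^\tau_\delta\ \text{ with }n\delta_n\to\infty.
\end{equation}

\subsection*{Spectral sublevel sets}
We need an exhaustion of $M$ which is adapted to the norms $\|\cdot\|_R$.

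\begin{definition}
For $z\in M$ let $\rho(z)$ be the spectral radius of $X$, and put
\[
K_R=\{z\in M:\rho(\gamma z)\le\|\gamma\|_R\text{ for all }\gamma\in\Gamma\}.
\]
\end{definition}

\begin{lemma}\label{lem:K}
The sets $K_R$ are compact and increase with $R$, and their interiors cover $M$. For $\gamma\in\Gamma$ we have $\gamma(K_R)\subset K_{\|\gamma\|_R}$.
\end{lemma}

\begin{proof}
The sets are closed and increasing, and the last claim follows from \eqref{eq:subst}. By \eqref{eq:eval}, $K_R$ contains every point having a representative with $\|X\|,\|Y\|\le R$. Hence the interiors cover $M$.

For $e=x^a\circ\gamma$ we have $|\hat e|\le n\|\gamma\|_R^a$ on $K_R\cap M_n$. So for each $\ell\in\fL$ there is a constant $C(\ell,R)$, independent of $n$, with $|\hat\ell|\le C(\ell,R)\,n$ on $K_R\cap M_n$. For $\ell=T_{0,0}$ this says that $(n-1)|\kappa|$ is bounded on $K_R$. It follows from Lemma~\ref{lem:generators} that each $K_R\cap M_n$ is compact.

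It remains to see that $K_R$ meets only finitely many $M_n$. In the second case of \eqref{eq:standing} this follows from the bound on $(n-1)|\kappa|$. In the first case we take $X,Y$ Hermitian. The choices $\gamma=\id$ and $\gamma=(y,-x)$ give $\|X\|,\|Y\|\le R$ on $K_R$. Since $wv=nc$, we have $[X,Y]v=(1-n)cv$. Hence $(n-1)\sqrt\kappa\le2R^2$, which bounds $n$.
\end{proof}

\subsection*{Mergelyan approximation with small coefficients}
The next result takes the place of the approximation on Saturn-like sets in \cite[\S5]{Hua}.

\begin{proposition}\label{prop:mergelyan}
Let $h\in C^\infty(M)$ vanish near $K_R$. Then there are $\ell_j\in\fL$ such that $\hat\ell_j\to h$ on $M$ and $\|\ell_j\|_r\to0$ for every $r<R$.
\end{proposition}

\begin{proof}
Let $\fI_R$ be the space of all $h\in C^\infty(M)$ for which such a sequence exists. It is closed, by a diagonal argument. Using a partition of unity, it suffices to find for each $z\notin K_R$ a neighborhood $U$ with $C_c^\infty(U)\subset\fI_R$. For $\gamma\in\Gamma$ the norm $\|\gamma\|_r$ increases strictly with $r$. So by \eqref{eq:subst}, $h\in\fI_{\|\gamma\|_R}$ implies $h\circ\gamma\in\fI_R$. Replacing $(z,R)$ by $(\gamma z,\|\gamma\|_R)$, we may assume that $\rho(z)>R$.

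Let $z\in M_n$ and fix $R'$ with $R<R'<\rho(z)$. The poles of $\sum_ap_a(z)\zeta^a$ are the inverses of the nonzero eigenvalues of $X$, so $\limsup_a|p_a(z)|^{1/a}=\rho(z)$. Choose $a\ge1$ with
\[
|p_a(z)|>B:=n(R')^a,
\]
taking $a=1$ if $n=1$. Let $U=\{|p_a|>B\}\subset M_n$ and $h\in C_c^\infty(U)$.

\textbf{Step 1}: We write $h$ as a bracket. Take $\chi\in C^\infty(\RR)$ which is $0$ near $[-B,B]$ and $1$ near $p_a(\supp h)$. On $M_n$ put
\[
F=\kappa^{n-1}p_1\chi(p_a),\qquad G=\kappa^{1-n}\int_{-\infty}^0h(X,Y+tI_n,v,w)\,dt.
\]
The translation fixes $p_a$ and adds $nt$ to $\tr Y$. Hence $G$ is smooth, and $F=\kappa^{n-1}\tr X$ near $\supp G$. The bracket with $\tr X$ is the derivative along this translation, so $\{F,G\}=h$.

There are real polynomials $\chi_j$, $j\ge2$, vanishing to order $j$ at $0$, which tend to $\chi$ in $C^\infty(\RR)$ and to $0$ uniformly on the disc $\{|\zeta|\le B\}$. Indeed, the union of this disc and $[-j,j]$ is star-shaped and has connected complement. By Mergelyan's theorem, the function which is $0$ on the disc and $\chi^{(j)}$ on the interval is a uniform limit of polynomials. By symmetry they can be taken real. Integrate a sufficiently good approximant $j$ times from $0$.

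\textbf{Step 2}: Suppose that $n\ge2$. The symmetric polynomials $p_1\chi_j(p_a)$ have no terms of degree at most $2$, and they tend to $0$ on the polydisc of radius $R'$. Proposition~\ref{prop:potential} gives $\ell_j\in\fL$ with $\|\ell_j\|_R\to0$ and $\hat\ell_j\to F$ on $M_n$.

Given $N\ge n$, use Corollary~\ref{cor:dense} to choose $\mu\in\fL$ such that $\hat\mu$ is close to $G$ on $M_n$ and vanishes on the other $M_m$ with $m\le N$. Then $\{\hat\ell_j,\hat\mu\}$ also vanishes on these $M_m$. On $M_n$ it tends to $\{F,\hat\mu\}$, which is as close to $h$ as we wish. By \eqref{eq:cauchy}, $\|\{\ell_j,\mu\}\|_r\to0$ for $r<R$. As $N$ is arbitrary, a diagonal argument gives $h\in\fI_R$.

Consequently $\fI_R$ contains every smooth function with support in $\{\rho>R\}\setminus M_1$.

\textbf{Step 3}: Suppose that $n=1$, and put $\ell_j=x\chi_j(x)$. Then $\|\ell_j\|_R\to0$ by the Cauchy estimates, and $\hat\ell_j\to F$ on $M_1$. The holomorphic functions $\tr X\chi_j(X)$ tend to $0$ uniformly on the matrices of any fixed size with spectral radius less than $R'$. So $\hat\ell_j\to0$, with all derivatives, on $\{\rho<R'\}\subset M$.

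Choose $\mu\in\fL$ with $\hat\mu$ close to $G$ on $M_1$, and put $g_j=\{\hat\ell_j,\hat\mu\}$. On $M\setminus M_1$ take a partition of unity $\beta,1-\beta$ subordinate to $\{\rho>R\}$, $\{\rho<R'\}$, and set $\beta=0$ on $M_1$. By Step~2, $\beta g_j\in\fI_R$ for each $j$. So there are $\ell'_j\in\fL$ with $\hat\ell'_j-\beta g_j\to0$ and $\|\ell'_j\|_r\to0$ for $r<R$. On the other hand, $(1-\beta)g_j$ tends to the function which is $\{F,\hat\mu\}$ on $M_1$ and $0$ elsewhere. The sequence $\{\ell_j,\mu\}-\ell'_j$ shows that this function lies in $\fI_R$. Letting $\hat\mu\to G$ on $M_1$ gives $h\in\fI_R$.
\end{proof}

\subsection*{From functions to automorphisms}
We recall the convergence theorem for algorithms, see \cite[\S4.8]{For}. Let $E_\theta$ be a smooth family of maps with $E_0=\id$ whose derivative at $\theta=0$ is a vector field $V$. Then $(E_{1/N})^N$ converges to the time-one map of $V$, uniformly on compact subsets of the domain of that map. Applied to the iterated tangent maps, the theorem gives convergence of all derivatives.

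\begin{theorem}\label{thm:local}
Let $\psi_t$ be a Hamiltonian isotopy of $M$ generated by $h_t$, let $A_0\subset M$ be finite, and let $k\in\NN$. There are Hamiltonian isotopies $\gamma_{j,t}$ of $M$, with $\gamma_{j,t}\in\Gamma$, such that
\begin{enumerate}[label=(\roman*)]
\item $\gamma_{j,t}\to\psi_t$ on $[0,1]\times M$;
\item $\gamma_{j,1}$ and $\psi_1$ have the same $k$-jets on $A_0$.
\end{enumerate}
If all $h_t$ vanish on a fixed neighborhood of $K_R$, we can also arrange that
\begin{enumerate}[label=(\roman*),start=3]
\item $\gamma_{j,1}$ tends to $\id$ below $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
We give the proof with (iii). Without it, use Corollary~\ref{cor:dense} instead of Proposition~\ref{prop:mergelyan} and omit the norm estimates. Fix $r<r'<R$ and $0<\varepsilon<r'-r$.

\textbf{Step 1}: The Bernstein polynomials
\[
\sum_{\nu=0}^N\binom N\nu t^\nu(1-t)^{N-\nu}h_{\nu/N}
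\]
converge to $h$ on $[0,1]\times M$. Apply Proposition~\ref{prop:mergelyan} to each $h_{\nu/N}$ and use \eqref{eq:cauchy}. We obtain $\ell_t=\sum_{i=1}^ma_i(t)e_i$, with real polynomials $a_i$ and elementary $e_i$, such that $\hat\ell_t$ is as close to $h_t$ as we wish and
\[
\|V_{\ell_t}\|_{r'}<\varepsilon/2\qquad\text{for }t\in[0,1].
\]
On a prescribed compact set, the flow of $\hat\ell_t$ then exists up to time one and is close to $\psi_t$, with any prescribed number of derivatives in $(t,z)$.

\textbf{Step 2}: As in \cite{DHKW}, we treat $t$ as a parameter. Put
\[
E_{s,\theta}=\phi_{e_1}^{\theta a_1(s)}\circ\dots\circ\phi_{e_m}^{\theta a_m(s)},\qquad
\gamma_t=E_{(N-1)t/N,\,t/N}\circ\dots\circ E_{t/N,\,t/N}\circ E_{0,\,t/N}.
\]
By Lemma~\ref{lem:flows}, $E_{s,\theta}^{\pm1}=\id\pm\theta V_{\ell_s}+O(\theta^2)$, and these pairs are polynomial in $(s,\theta)$. The maps $(s,t,z)\mapsto(s+\theta,t,E_{ts,t\theta}z)$ form an algorithm for $\partial_s+tV_{\ell_{ts}}$. Hence, as $N\to\infty$, the Hamiltonian isotopy $\gamma_t$ converges to the flow of $\hat\ell_t$ on our compact set, with all derivatives in $(t,z)$.

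For large $N$, each of the $N$ factors $E$ of $\gamma_1$ satisfies $\|E^{\pm1}-\id\|_{r'}\le\varepsilon/N$. If $\|\beta-\id\|_r\le\varepsilon$, then $\|\beta\|_r<r'$, and \eqref{eq:subst} gives $\|E^{\pm1}\circ\beta-\beta\|_r\le\varepsilon/N$. By induction over the factors, $\|\gamma_1^{\pm1}-\id\|_r\le\varepsilon$. Exhausting $M$ and letting $r\to R$, $\varepsilon\to0$, we get a sequence with (i) and (iii).

\textbf{Step 3}: We correct the jets. Choose fiberwise Darboux coordinates $(q,p,\kappa)$ near each point of $A_0$, with $\kappa$ omitted on $M_1$. Let $f=(q',p',\kappa)$ be symplectic and $C^1$-close to the identity near $A_0$. Then $(q,p',\kappa)$ are coordinates on its graph, and the form
\[
(q'-q)\,dp'-(p'-p)\,dq
\]
is fiberwise closed. Let $\Theta(f)$ be its $k$-jet, in these coordinates, at the points of $A_0$. It lies in the finite-dimensional space $J$ of $k$-jets at $A_0$ of fiberwise differentials of functions. If $\Theta(f)=0$, then $f$ has the $k$-jet of the identity on $A_0$.

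For elementary $e$, Hamilton's equations show that the derivative of $\Theta(\phi_e^t)$ at $t=0$ is the jet of $d\hat e$. By Corollary~\ref{cor:dense} there are elementary $e'_1,\dots,e'_d$ for which these jets form a basis of $J$. For $s\in\RR^d$ put $\zeta_s=\phi_{e'_1}^{s_1}\circ\dots\circ\phi_{e'_d}^{s_d}$. Then $s\mapsto\Theta(\zeta_s)$ is a local diffeomorphism which takes $0$ to $0$. Near $0$ it is the $C^1$-limit of the maps
\[
s\mapsto\Theta(\psi_1^{-1}\circ\gamma_{j,1}\circ\zeta_s).
\]
So for large $j$ these maps have zeros $s^{(j)}\to0$. Discard the other $j$ and replace $\gamma_{j,t}$ by $\gamma_{j,t}\circ\zeta_{ts^{(j)}}$. This gives (ii) and preserves (i). It also preserves (iii), because $\zeta_s^{\pm1}\to\id$ in every norm as $s\to0$.
\end{proof}

\section{Global approximation}\label{sec:global}

\begin{theorem}\label{thm:global}
Under assumption \eqref{eq:standing}, every Hamiltonian diffeomorphism $\varphi$ of $M$ admits universal Carleman approximation.
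\end{theorem}

Let $\Ham_R$ be the group of endpoints of Hamiltonian isotopies whose Hamiltonians vanish on a fixed neighborhood of $K_R$. Its elements are the identity near $K_R$. The following lemma splits off an element of $\Gamma$ and leaves a remainder supported as far out as we like.

\begin{lemma}\label{lem:split}
Let $\psi$ be a Hamiltonian diffeomorphism, let $S>0$, and let $A$ be a closed discrete set with prescribed orders. There are $\gamma_j\in\Gamma$ and $\sigma_j\in\Ham_S$ with $\gamma_j\circ\sigma_j\Rightarrow\psi$ along $A$. If $\psi\in\Ham_R$, then $\gamma_j$ can be chosen to tend to $\id$ below $R$. The same holds with $\sigma_j\circ\gamma_j$ in place of $\gamma_j\circ\sigma_j$.
\end{lemma}

\begin{proof}
Let $A_0=A\cap K_S$. Choose a compact neighborhood $L$ of $K_S$ with $A\cap L=A_0$, and a smooth function $\chi$ which is $1$ near $K_S$ and has support in the interior of $L$. Apply Theorem~\ref{thm:local} to an isotopy $\psi_t$ ending at $\psi$, with $k$ at least as large as the orders on $A_0$. Put $\gamma_j=\gamma_{j,1}$.

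The Hamiltonian isotopies $f_{j,t}=\gamma_{j,t}^{-1}\circ\psi_t$ and their inverses tend to the identity on $[0,1]\times M$. In each component of $M$ fix a smooth section over the interval of couplings (a point, in $M_1$). Normalize the Hamiltonians $g_{j,t}$ of $f_{j,t}$ to vanish there. Their fiberwise differentials tend to $0$, and the fibers of a component are connected. Hence $g_{j,t}\to0$.

The functions $-(\chi g_{j,t})\circ f_{j,t}$ tend to $0$, and for large $j$ they have support in $L$. We keep only these $j$. The isotopies $\vartheta_{j,t}$ which they generate tend to the identity and equal it outside $L$. Now $f_{j,t}\circ\vartheta_{j,t}$ is generated by $(1-\chi)g_{j,t}$, so its endpoint $\sigma_j$ lies in $\Ham_S$. We have
\[
\gamma_j\circ\sigma_j=\psi\circ\vartheta_{j,1}.
\]
These maps tend to $\psi$ and agree with it outside $L$, in particular near $A\setminus A_0$. Near $A_0$ they equal $\gamma_j$, which has the required jets. For the other order of the factors, apply the result to $\psi^{-1}$ and $\psi(A)$ and take inverses.
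\end{proof}

\begin{remark}
Each step of the induction uses the lemma twice, as in \cite{DW,Hua}. The first application produces $\alpha\in\Gamma$, whose size at the next radius is not under control. The second moves the remainder beyond that size. Its factor $\beta\in\Gamma$ is close to the identity and acts before $\alpha$, so the size hardly changes.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\epsilon,k,A$ be as in Definition~\ref{def:universal}. Call a diffeomorphism $f$ \emph{good} if it has the prescribed jets of $\varphi$ on $A$ and there is $\lambda<1/2$ with
\[
\|f-\varphi\|_{C^{k(z)}(z)}\le\lambda\epsilon(z)\qquad\text{for all }z\in M.
\]
If $f$ is good and $f_\nu\Rightarrow f$ along $A$, then $f_\nu$ is good for large $\nu$. We omit the composition signs from now on. We shall construct $\Phi_j\in\Gamma$, numbers $R_j$ and diffeomorphisms $\psi_j$, $j\ge1$, such that:
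\begin{enumerate}
\item[($1_j$)] $R_j>\max\{j,\|\Phi_j\|_j\}$;
\item[($2_j$)] $\psi_j\in\Ham_{R_j}$;
\item[($3_j$)] $\psi_j\Phi_j$ is good;
\item[($4_j$)] $\|\Phi_j^{\pm1}-\Phi_{j-1}^{\pm1}\|_{j-1}<2^{-j}$ if $j\ge2$.
\end{enumerate}

\textbf{Induction step}: Fix $S>\max\{j+1,\|\Phi_j\|_{j+1}\}$. By Lemma~\ref{lem:split} and $(2_j)$, there are $\sigma_\nu\in\Ham_S$ and $\alpha_\nu\in\Gamma$ such that $\alpha_\nu\sigma_\nu\Rightarrow\psi_j$ along $\Phi_j(A)$ and $\alpha_\nu$ tends to $\id$ below $R_j$. By $(1_j)$ and \eqref{eq:subst}, $\alpha_\nu\Phi_j\to\Phi_j$ in the norm $\|\cdot\|_j$. In the same norm $\alpha_\nu^{-1}\to\id$, and hence $\Phi_j^{-1}\alpha_\nu^{-1}\to\Phi_j^{-1}$. So we can fix $\alpha=\alpha_\nu$ and $\sigma=\sigma_\nu$ such that $\alpha\sigma\Phi_j$ is good and
\begin{equation}\label{eq:alpha}
\|(\alpha\Phi_j)^{\pm1}-\Phi_j^{\pm1}\|_j<2^{-j-1},\qquad\|\alpha^{-1}\|_j<S.
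\end{equation}
Now choose
\[
R_{j+1}>\max\{j+1,\|\alpha\Phi_j\|_{j+1}\},\qquad S'=\|\alpha^{-1}\|_{R_{j+1}}.
\]
Apply Lemma~\ref{lem:split} to $\sigma\in\Ham_S$. It gives $\sigma'_\nu\in\Ham_{S'}$ and $\beta_\nu\in\Gamma$ such that $\sigma'_\nu\beta_\nu\Rightarrow\sigma$ along $\Phi_j(A)$ and $\beta_\nu$ tends to $\id$ below $S$. We claim that, for large $\nu$,
\[
\Phi_{j+1}=\alpha\beta_\nu\Phi_j,\qquad\psi_{j+1}=\alpha\sigma'_\nu\alpha^{-1}
\]
have the four properties.

($1_{j+1}$) Since $\|\Phi_j\|_{j+1}<S$, we have $\beta_\nu\Phi_j\to\Phi_j$ in $\|\cdot\|_{j+1}$. As $\alpha$ is a fixed pair of polynomials, $\alpha\beta_\nu\Phi_j\to\alpha\Phi_j$ in this norm.

($2_{j+1}$) If $h_t$ generates $\sigma'_\nu$, then $h_t\circ\alpha^{-1}$ generates $\psi_{j+1}$. By Lemma~\ref{lem:K}, $\alpha^{-1}(K_{R_{j+1}})\subset K_{S'}$.

($3_{j+1}$) We have $\psi_{j+1}\Phi_{j+1}=\alpha\sigma'_\nu\beta_\nu\Phi_j\Rightarrow\alpha\sigma\Phi_j$ along $A$.

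($4_{j+1}$) Since $\|\alpha^{-1}\|_j<S$, we have $\beta_\nu^{-1}\alpha^{-1}\to\alpha^{-1}$ in $\|\cdot\|_j$. So $(\alpha\beta_\nu\Phi_j)^{\pm1}\to(\alpha\Phi_j)^{\pm1}$ in this norm, and \eqref{eq:alpha} gives the claim.

\textbf{Induction base}: Carry out the same step with $j=0$, $\Phi_0=\id$ and $\psi_0=\varphi$, but without asking that $\alpha_\nu$ tend to the identity. We lose only \eqref{eq:alpha}, which was used only for $(4_{j+1})$. This gives $(1_1)$--$(3_1)$.

\smallskip

By $(4_j)$, the sequences $\Phi_j$ and $\Phi_j^{-1}$ converge in every norm. Thus $\Phi=\lim\Phi_j$ lies in $\Gbar$, and $\Phi_j\to\Phi$ on $M$. Lemma~\ref{lem:K} and $(1_j)$ give $\Phi_j(K_j)\subset K_{R_j}$. So on $K_j$ the map $\Phi_j$ coincides with the good map $\psi_j\Phi_j$. Each $z\in M$ is an interior point of $K_j$ for all large $j$. In the limit we obtain $\|\Phi-\varphi\|_{C^{k(z)}(z)}\le\epsilon(z)/2$, and equality of the $k(z)$-jets if $z\in A$.
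\end{proof}

Theorem~\ref{thm:global} contains Theorem~\ref{thm:full}. With Lemma~\ref{lem:real} it gives the sufficiency in Theorem~\ref{thm:main}. To deduce Theorem~\ref{thm:simple}, take $\delta_n=1$ and extend $\varphi_n$ to $M_n$ independently of $\kappa$ in the coordinates \eqref{eq:chart}.

\appendix
\section{Necessity of the assumptions}

The first proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
Let $M$ be $M^\RR_\delta$ or $M^\tau_\delta$, and suppose that $n^2\delta_n$ does not tend to infinity. Let $\varphi$ be the Hamiltonian diffeomorphism given on $M_n$ by $(X,Y)\mapsto(X+nI_n,Y)$. Then $\varphi$ cannot be approximated by elements of $\Gbar$ in the fine $C^0$-topology.
\end{proposition}

\begin{proof}
Let $z_n\in\cm^\RR_{n,\delta_n}$ be the point \eqref{eq:chart} with $x_j=j/n$ and $y_j=0$. By Hilbert's inequality, the matrix with zero diagonal and other entries $1/(j-l)$ has norm at most $\pi$. So at $z_n$ we have $\|X\|\le1$ and $\|Y\|\le\pi n\sqrt{\delta_n}$. By assumption there is $R$ which bounds both norms for infinitely many $n$. For these $n$ and any $\Phi\in\Gbar$, \eqref{eq:eval} gives $|p_1(\Phi z_n)|\le n\|\Phi\|_R$.

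On the other hand $p_1(\varphi z_n)>n^2$. The points $z_n$ lie in different components, so every map $f$ in a small enough fine neighborhood of $\varphi$ satisfies $p_1(fz_n)>n^2$ for all $n$. No $\Phi\in\Gbar$ does.
\end{proof}

The same points show that $\kappa$ cannot be allowed to approach $0$ for any fixed $n\ge2$; use the translation by $\kappa^{-1}I_n$.

\begin{proposition}
For $\kappa<0$ there is a symplectic diffeomorphism of $\cm^\tau_{2,\kappa}$, depending smoothly on $\kappa$ and symplectically isotopic to the identity, which is not a $C^1$-limit of elements of $\Gbar$ on compact sets.
\end{proposition}

\begin{proof}
The invariants of two $2\times2$ matrices are generated by $\xi$, $\eta$, $u=\tr X_0^2$, $u'=\tr Y_0^2$ and $b=\tr X_0Y_0$. The identity $\hat T_{0,0}=2\kappa$ reads $uu'-b^2=\kappa$. By Lemma~\ref{lem:generators} and a count of dimensions, $\cm_{2,\kappa}$ is this quadric in $\CC^5$. Hence $\cm^\tau_{2,\kappa}$ is the product of $\RR^2$ and a one-sheeted hyperboloid.

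Let $s=(u+u')/4$, and let $\theta$ be the polar angle of $((u-u')/2,b)$. Then $(s,\theta)\in\RR\times S^1$ are global coordinates on the hyperboloid. The flow of $s$ rotates $\theta$ at unit speed, so $\omega=d(\xi\,d\eta\pm s\,d\theta)$. The symplectic translation $s\mapsto s+1$ changes the integral of this primitive over the circle $\xi=\eta=s=0$. Hamiltonian diffeomorphisms preserve that integral. So do their $C^1$-limits, which include all $C^1$-limits of elements of $\Gbar$.
\end{proof}

\end{document}
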